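\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\EIP}{EIP}
\DeclareMathOperator{\EKP}{EKP}
\DeclareMathOperator{\CJT}{CJT}
\DeclareMathOperator{\modi}{mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Equal images modules and widths of components]{Short proofs for equal images modules and the widths of Kronecker components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Worch's two theorems on equal images and equal kernels modules over generalized Beilinson algebras and wild Kronecker algebras. One lemma, read off from the definition of the Auslander-Reiten translate, shows that equal images modules are closed under translation. It also gives a lower bound for the dimension of an endomorphism ring, which forces such modules to occur in every regular component. A single non-split extension then produces a component of any prescribed positive width.
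\end{abstract}

\maketitle

\section*{Introduction}

Modules of constant Jordan type go back to Carlson, Friedlander and Pevtsova \cite{CFP}, and the narrower classes of equal images and equal kernels modules to Carlson, Friedlander and Suslin \cite{CFS}. In order to study them for elementary abelian $p$-groups of rank $r$, Worch \cite{W} passed to the generalized Beilinson algebra $B(n,r)$, where they give rise to subcategories $\CJT(n,r)$, $\EIP(n,r)$ and $\EKP(n,r)$ of $\modi B(n,r)$. This note simplifies the proofs of her two main theorems. The ground field is algebraically closed of any characteristic, and the assumption $n\le p$ of \cite{W} plays no role.

\begin{theo}[A]
Let $n,r\ge 2$. There are torsion pairs $(\EIP(n,r),\mathcal F)$ and $(\mathcal T',\EKP(n,r))$ in $\modi B(n,r)$. Every map from a module in $\EIP(n,r)$ to a module in $\EKP(n,r)$ vanishes, so that $\EKP(n,r)\subseteq\mathcal F$ and $\EIP(n,r)\subseteq\mathcal T'$. The class $\EIP(n,r)$ is closed under $\tau$ and contains the preinjective modules, while $\EKP(n,r)$ is closed under $\tau^{-1}$ and contains the preprojective modules.
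\end{theo}

The second theorem concerns the $r$-Kronecker algebra $B(2,r)$ for $r\ge3$. Its regular Auslander-Reiten components are of type $\mathbb ZA_\infty$ by a theorem of Ringel \cite{R78}.

\begin{theo}[B]
Let $r\ge3$ and let $\mathcal C$ be a regular component of $B(2,r)$.
\begin{enumerate}[(i)]
\item There are unique quasi-simple modules $W_{\mathcal C},M_{\mathcal C}\in\mathcal C$ such that $\mathcal C\cap\EIP(2,r)$ is the cone of predecessors of $W_{\mathcal C}$ and $\mathcal C\cap\EKP(2,r)$ is the cone of successors of $M_{\mathcal C}$. The cones are disjoint, and $\tau^{\mathcal W(\mathcal C)+1}M_{\mathcal C}\cong W_{\mathcal C}$ defines an invariant $\mathcal W(\mathcal C)\in\mathbb N_0$, the width of $\mathcal C$.
\item Widths are unbounded. In fact, every $l\ge1$ is the width of a regular component.
\item If $\mathcal W(\mathcal C)=0$, then $\mathcal C\subseteq\CJT(2,r)$.
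\item If $\mathcal W(\mathcal C)=1$, then $\mathcal C\cap\CJT(2,r)$ is either $\mathcal C$ or the union of the two cones.
\end{enumerate}
\end{theo}

In \cite{W}, Theorem A is derived from a homological description of the two classes, the Auslander-Reiten formula and a comparison with modules over the group algebra. Theorem B(i) rests there on Kerner's uniform vanishing lemma for maps between regular modules \cite[4.6]{K96}. Unboundedness is deduced from the theory of the quasi-rank, above all from the theorem of Kerner and Lukas that quasi-ranks are not bounded below \cite[3.1]{KL}.

Other proofs have been found since. The existence of the cones also follows from Bissinger's criterion on dimension vectors \cite{B20}, which is obtained by applying Kac's theorem to an auxiliary quiver. The sharper form of (ii) stated above is due to Bissinger as well \cite{B17}. He works on the universal cover of the Kronecker quiver, where he constructs extensions that turn quasi-length into width. This is the closest precedent for our proof of (ii). Liu \cite{L} treats widths on the cover by means of Ringel's flow modules.

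The proofs below need none of these results. Beyond textbook facts they use only the shape of the regular components, which is already needed to state Theorem B. Our starting point, Lemma \ref{key}, isolates a mechanism from \cite[\S2.2]{W} and proves it directly from the definition of $\tau$. Together with an eigenvalue argument it gives Theorem A. The main savings come in Theorem B. For (i), we observe that $\dim M_0-\dim M_1\le\dim\End(M)$ for regular indecomposable $M$ unless $\tau M$ has equal images; the left side grows under $\tau$ and the right side does not change. For (ii), we extend a module of quasi-length $l$ by a two-dimensional module and show that the result is quasi-simple.

Section 1 contains the definitions and the proof of Theorem A. In Section 2 we list the standard facts on Kronecker modules that we use and prove Theorem B.

\section{Torsion pairs for generalized Beilinson algebras}

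\subsection{The categories}
Let $k$ be an algebraically closed field, let $n,r\ge2$, and give $R=k[X_1,\dots,X_r]$ its usual grading. The algebra $B(n,r)$ has vertices $0,\dots,n-1$ and $r$ arrows from $i$ to $i+1$ for $0\le i\le n-2$, subject to the commutativity relations. An object of $\modi B(n,r)$ is thus a finite-dimensional graded $R$-module
\[M=M_0\oplus\dots\oplus M_{n-1}.\]
The letter $\alpha$ always denotes a non-zero linear form in $R$.

\begin{defi}[{\cite[\S2.1]{W}}]
A module $M$ lies in $\EIP(n,r)$ if $\alpha\colon M_i\to M_{i+1}$ is surjective for all $\alpha$ and all $0\le i\le n-2$. It lies in $\EKP(n,r)$ if all these maps are injective. It lies in $\CJT(n,r)$ if, for each $j\ge 1$, the rank of $\alpha^j$ on $M$ does not depend on $\alpha$.
\end{defi}

We omit $(n,r)$ when it is understood. Every module in $\EIP$ is generated in degree $0$. By the Snake Lemma, $\EIP$ is closed under factor modules and extensions, and $\EKP$ under submodules and extensions. The duality $D$ on $\modi B(n,r)$ given by $(DM)_i=(M_{n-1-i})^*$ interchanges $\EIP$ with $\EKP$, projectives with injectives, and $\tau$ with $\tau^{-1}$.

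The indecomposable projective module $P(i)$ has components $P(i)_j=R_{j-i}$ for $0\le j\le n-1$. As $R$ is a domain, $P(i)$ lies in $\EKP$, and multiplication by $\alpha$ is a monomorphism $\mu\colon P(i+1)\to P(i)$ for $i\le n-2$. Put
\[X_\alpha:=P(0)/\alpha P(0);\]
this is the module $X_\alpha^{0,1}$ of \cite{W}. It is annihilated by $\alpha$ and $\dim (X_\alpha)_1=r-1>0$, so $X_\alpha\notin\EIP$.

\subsection{The Auslander-Reiten translate}

\begin{lemma}\label{key}
Let $M$ be generated in degree $0$. If $\tau M\notin\EIP$, then some $X_\alpha$ is a factor module of $M$.
\end{lemma}

\begin{proof}
Let $Q'\xrightarrow{d}Q\to M\to0$ be a minimal projective presentation. Then $Q$ is generated in degree $0$. By definition $\tau M$ is the linear dual of the transpose of $M$, that is,
\[\bigl((\tau M)_i\bigr)^*=\coker\bigl(\Hom(Q,P(i))\xrightarrow{\,-\circ d\,}\Hom(Q',P(i))\bigr),\]
and the dual of $\alpha\colon(\tau M)_i\to(\tau M)_{i+1}$ is induced by $\mu\colon P(i+1)\to P(i)$. By assumption, this dual map has a non-zero kernel for some $\alpha$ and $i$. So there are maps $0\ne f\colon Q'\to P(i+1)$ and $g\colon Q\to P(i)$ with
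\[\mu f=gd.\]
Since $\mu$ is injective, $g$ is non-zero, hence non-zero in degree $0$. This forces $i=0$, and $g$ is onto because the line $P(0)_0$ generates $P(0)$. As $g(\im d)\subseteq\im\mu=\alpha P(0)$, the map $g$ induces an epimorphism $M\to X_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem A]
A class closed under factor modules and extensions is a torsion class \cite[VI.1.4]{ASS}, so $\EIP$ is one. No $X_\alpha$ is a factor of a module in $\EIP$, so $\EIP$ is closed under $\tau$ by Lemma \ref{key}. It contains the injective modules $DP(i)$ and therefore all preinjective modules. Applying $D$ gives the corresponding statements for $\EKP$.

Let $N$ be the image of a map from a module in $\EIP$ to a module in $\EKP$. Then $N$ lies in both classes, so every $\alpha\colon N_0\to N_1$ is bijective. If $N_0\neq0$, the operator $X_1^{-1}X_2$ on $N_0$ has an eigenvalue $c$, and $X_2-cX_1$ is not injective on $N_0$. Hence $N_0=0$, and $N=0$ because $N_0$ generates $N$.
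\end{proof}

\section{The wild Kronecker algebras}

From now on $n=2$ and $r\ge3$, so the algebra is hereditary. We write $\alpha_M$ for the map $\alpha\colon M_0\to M_1$ and call $(\dim M_0,\dim M_1)$ the dimension vector of $M$. A module is \emph{regular} if it has no indecomposable preprojective or preinjective summand. We use the following standard facts; see \cite[Chapter VIII]{ARS} or \cite{K96}, and \cite{R78} for (F3).

\begin{itemize}
\item[(F1)] Regular modules are closed under extensions. On the category of regular modules, $\tau$ and $\tau^{-1}$ are quasi-inverse equivalences that preserve short exact sequences.

\item[(F2)] If $M$ and $N$ have dimension vectors $(x,y)$ and $(u,v)$, then
\[\dim\Hom(M,N)-\dim\Ext^1(M,N)=xu+yv-rxv.\]
If $M$ is regular, then $\tau M$ has dimension vector $(x',y')$, where $y'=rx-y$ and $x'=ry'-x$.

\item[(F3)] The modules in a regular component can be labelled $Y(a,b)$, for integers $a\le b$, so that $\tau Y(a,b)=Y(a-1,b-1)$ and the arrows are given by irreducible monomorphisms $Y(a,b)\to Y(a,b+1)$ and irreducible epimorphisms $Y(a-1,b)\to Y(a,b)$. The modules $Y(a):=Y(a,a)$ are called \emph{quasi-simple}. The chain
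\[0\subset Y(a,a)\subset Y(a,a+1)\subset\dots\subset Y(a,b)\]
has the factors $Y(a),Y(a+1),\dots,Y(b)$, in this order. Their number is the \emph{quasi-length} of $Y(a,b)$.
\end{itemize}

\subsection{Cones in regular components}

\begin{lemma}\label{far}
Let $M$ be indecomposable and regular. Then $\tau^mM\in\EIP$ and $\tau^{-m}M\in\EKP$ for all large $m$.
\end{lemma}

\begin{proof}
Put $\delta(M):=\dim M_0-\dim M_1$. The module $M$ is generated in degree $0$, since otherwise the simple projective module $P(1)$ would split off. If $\tau M\notin\EIP$, Lemma \ref{key} provides an epimorphism $M\to X_\alpha$. Composition with it embeds $\Hom(X_\alpha,M)\cong\ker\alpha_M$ into $\End(M)$. As $\dim\ker\alpha_M\ge\delta(M)$, we obtain
\begin{equation}\label{bound}
\delta(M)>\dim\End(M)\quad\Longrightarrow\quad\tau M\in\EIP.
\end{equation}
Now $\End(\tau M)\cong\End(M)$ by (F1), whereas in the notation of (F2)
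\[\delta(\tau M)-\delta(M)=(r-2)(x+y')>0.\]
Hence \eqref{bound} applies to $\tau^mM$ for all large $m$. The second claim is the first one for $DM$.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
Label $\mathcal C$ as in (F3). The sets $\{j\mid Y(j)\in\EIP\}$ and $\{j\mid Y(j)\in\EKP\}$ are non-empty by Lemma \ref{far}. By Theorem A they are disjoint, the first is closed downwards and the second upwards. After shifting the labels, they are $\{j\le0\}$ and $\{j>w\}$ for some $w\ge0$. The chain in (F3) and the closure properties of the two classes now give
\begin{equation}\label{cones}
Y(a,b)\in\EIP\iff b\le0,\qquad Y(a,b)\in\EKP\iff a>w.
\end{equation}
These are the predecessors of $W_{\mathcal C}:=Y(0)$ and the successors of $M_{\mathcal C}:=Y(w+1)$, respectively. Thus $\mathcal W(\mathcal C)=w$ is the number of quasi-simple modules in $\mathcal C$ that lie in neither class.
\end{proof}

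\subsection{Components of prescribed width}

Following Ringel \cite{R16}, we call an indecomposable module of dimension vector $(1,1)$ a \emph{bristle}. The variables act on it by scalars, not all zero, so bristles are parametrized by $\mathbb P^{r-1}$.

Let $E$ be a bristle. It is annihilated by some $\alpha$, so it lies neither in $\EIP$ nor in $\EKP$, and it is regular by Theorem A. It is quasi-simple because its only non-zero proper submodule is $P(1)$. Since $\dim X_\alpha=r>\dim E$, Lemma \ref{key} shows that $\tau E\in\EIP$. Using Theorem A and $DE\cong E$, we recover an example from \cite[\S3.1]{W}:
\begin{equation}\label{bristle}
\tau^jE\in\EIP\quad\text{and}\quad\tau^{-j}E\in\EKP\qquad\text{for all }j\ge1.
\end{equation}

\begin{proof}[Proof of Theorem B(ii)]
Fix $l\ge1$ and non-isomorphic bristles $E$ and $F$. A non-zero map to $F$ from a module generated in degree $0$ is onto. Therefore
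\[\Hom(E,F)=0\qquad\text{and}\qquad\Hom(T,F)=0\quad\text{for all }T\in\EIP.\]
By (F3), the component of $E$ contains a module $Z$ with the factors $\tau^{l-1}E,\dots,\tau E,E$, from bottom to top. In view of \eqref{bristle} we have $\Hom(Z,F)=0$. As the algebra is hereditary, $\Ext^1(F,Z)$ maps onto $\Ext^1(F,E)$, and the latter has dimension at least $r-2>0$ by (F2). So there is a non-split exact sequence
\[0\longrightarrow Z\longrightarrow M\longrightarrow F\longrightarrow0 .\]
The module $M$ is regular and has a filtration with the factors $\tau^{l-1}E,\dots,\tau E,E,F$, which can be translated by (F1). In particular, $F$ is a factor module of $M$ and $E$ is a submodule of $\tau^{1-l}M$. Together with \eqref{bristle} and closure under extensions, this gives
\begin{equation}\label{four}
\tau M\in\EIP,\qquad M\notin\EIP,\qquad\tau^{1-l}M\notin\EKP,\qquad\tau^{-l}M\in\EKP.
\end{equation}
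By Theorem A, the translates of $M$ that lie in neither class are exactly $M,\tau^{-1}M,\dots,\tau^{1-l}M$. So $M$ lies in a component of width $l$, provided that it is indecomposable and quasi-simple.

Let $e\in\End(M)$ be idempotent. Since $\Hom(Z,F)=0$, it preserves the indecomposable submodule $Z$. Replacing $e$ by $1-e$ if necessary, we may assume $Z\subseteq\ker e$. Then $F\cong(\ker e/Z)\oplus\im e$. The first summand is non-zero because the sequence does not split. Hence $e=0$, and $M$ is indecomposable.

Suppose that $M$ is not quasi-simple. By (F3) there is an irreducible monomorphism $N\to M$ such that $N\neq0$ is a factor module of $\tau M$. Then $N\in\EIP$ by \eqref{four}, so $\Hom(N,F)=0$ and the irreducible map factors as
\[N\hookrightarrow Z\hookrightarrow M.\]
The second map is not onto, so the first one splits, and $N\cong Z$ since $Z$ is indecomposable. But $Z$ has the factor module $E\notin\EIP$, a contradiction.
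\end{proof}

\begin{rem}
The module $M$ is determined by its component $\mathcal C$, as $M\cong\tau^{-1}W_{\mathcal C}$. It maps onto $F$, and its filtration shows that it maps onto no bristle other than $E$ and $F$. Fixing $E$ and varying $F$ therefore yields $|k|$ different components of each width $l\ge1$. Their existence was first shown in \cite{B17}.
\end{rem}

\subsection{Modules of constant Jordan type}

As $\alpha^2$ acts by zero, a module $M$ lies in $\CJT$ if and only if $\dim\ker\alpha_M$ does not depend on $\alpha$. Worch observed that factoring out an equal images submodule does not affect this property \cite[\S2.2]{W}. Using this observation and its dual at the same time settles both remaining statements without an induction through the component.

\begin{proof}[Proof of Theorem B(iii) and (iv)]
Label $\mathcal C$ as in \eqref{cones}, with $w=\mathcal W(\mathcal C)$, and let $M=Y(a,b)$. The chain in (F3) has terms $U\subseteq V$ such that $U$ collects the factors $Y(j)$ with $j\le0$ and $M/V$ those with $j>w$. Then $\alpha_U$ is surjective and $\alpha_{M/V}$ is injective for every $\alpha$, and the Snake Lemma gives
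\[\dim\ker\alpha_M=\dim\ker\alpha_V=\dim U_0-\dim U_1+\dim\ker\alpha_{V/U}.\]
Hence $M\in\CJT$ if and only if $V/U\in\CJT$.

If $w=0$, or if $M$ lies in one of the cones, then $V/U=0$ and so $M\in\CJT$. This proves (iii). If $w=1$ and $M$ lies outside the cones, then $a\le1\le b$ and $V/U\cong Y(1)$. So the modules outside the cones all lie in $\CJT$ if $Y(1)$ does, and none of them does otherwise. This proves (iv).
\end{proof}

\end{document}
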